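\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Optimal Finite Periodic Data Rigidity For Two-Dimensional Anosov Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f,g$ be $C^r$ Anosov diffeomorphisms of $\T^2$, $r>1$, with the same multipliers at corresponding points of period $N$. No invariant area is assumed. We construct a real-analytic diffeomorphism $H$ such that $d_{C^k}(f,H^{-1}gH)\le C\rho^{r-k}$ for all $k<r$, where $\rho$ is the covering radius of the periodic points of period $\lceil N/2\rceil$. The constants are uniform on bounded sets, and the scale $\rho$ is optimal up to a constant when $f$ is linear. If the multipliers agree for all periods up to $N$, then $\rho$ improves to the covering radius for period $N$, raised to any power less than one. This exponential rate is optimal for every $f$. We obtain $H$ by truncating the Fourier series of the topological conjugacy.
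\end{abstract}

\section{Introduction}

Suppose that $f$ and $g$ are Anosov diffeomorphisms of $\T^2$ and that $h$ is a homeomorphism with $hf=gh$. Write $D_uf$ and $D_sf$ for the absolute values of the derivative along the unstable and stable directions. We say that the periodic data \emph{match in period $n$} if
\begin{equation}\label{eq:match}
D_uf^n(p)=D_ug^n(h(p))\quad\text{and}\quad D_sf^n(p)=D_sg^n(h(p))\qquad\text{for all }p\in\fix(f^n).
\end{equation}
When $h$ is a diffeomorphism, the chain rule gives (\ref{eq:match}) for every $n$. De la Llave, Marco and Moriy\'on proved the converse \cite{MM,dlL87,dlL92}.

O'Hare studied what can be deduced from a single large period $N$, first for expanding circle maps \cite{OH1} and then on $\T^2$. His theorem \cite[Theorem 1.1]{OH2} concerns $f,g$ in a $C^2$ bounded set of \emph{area-preserving} Anosov diffeomorphisms. It provides a $C^{1+\alpha}$ diffeomorphism $H$ for which $d_{C^0}(h,H)$ and $d_{C^1}(f,H^{-1}gH)$ are exponentially small in $N$, at unspecified rates. He leaves open the dissipative case, as well as higher regularity, which his construction cannot reach because it uses holonomies.

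The analogous problem for the cohomological equation goes back to S.~Katok \cite{Ka}; see also Gou\"ezel and Lefeuvre \cite{GL}. Recently DeWitt, Durham, Marshall Reber and O'Hare \cite{DDMO} proved a finite Liv\v{s}ic theorem for Anosov flows whose exponential rate grows linearly with the smoothness of the function. Drach and Kaloshin \cite{DK} proved one for expanding circle maps, using two consecutive periods. Such gains are not directly available here, since the function $\log D_ug\circ h-\log D_uf$ is only H\"older, however smooth $f$ and $g$ are.

In this paper we remove the area-preserving hypothesis, obtain estimates in every norm below $C^r$, and find the optimal rate. Fix a real number $r>1$ and a hyperbolic automorphism $L$ with spectral radius $\lambda$. Let $\U$ be a $C^r$ bounded set of Anosov diffeomorphisms homotopic to $L$, whose $C^1$ closure consists of Anosov diffeomorphisms. This is the compactness used in \cite[Section 2.1]{OH2}. We write $C^r_*$ for the H\"older--Zygmund space, which equals $C^r$ unless $r$ is an integer. Our rates are expressed through the covering radius
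\[
\rho_n=\rho_n(f)=\max_{x\in\T^2}d\big(x,\fix(f^n)\big).
\]

\begin{theorem}\label{thm:main}
Let $f,g\in\U$ be conjugated by a homeomorphism $h$ homotopic to the identity. Suppose that, for some $N\ge1$ and $\delta\ge0$,
\[
|\log D_\sigma f^N(p)-\log D_\sigma g^N(h(p))|\le\delta\qquad\text{for all }p\in\fix(f^N),\ \sigma=s,u.
\]
Put $\rho=\rho_{\lceil N/2\rceil}(f)+\delta^{1/(r-1)}$. Then there is a real-analytic diffeomorphism $H$ such that
\begin{align}
\|H\|_{C^r_*}+\|H^{-1}\|_{C^r_*}&\le C,\label{eq:H1}\\
d_{C^0}(h,H)+d_{C^0}(h^{-1},H^{-1})&\le C\rho^r,\label{eq:H2}\\
d_{C^k}(f,H^{-1}gH)&\le C_k\rho^{r-k}\qquad(0\le k<r).\label{eq:H3}
\end{align}
The constants depend only on $\U$, $r$ and $k$.
\end{theorem}

\begin{rem}
If $D_uf^n\ge ce^{\chi_un}$ and $D_sf^n\le Ce^{-\chi_sn}$, then Lemma \ref{lem:mesh} gives
\begin{equation}\label{eq:explicit}
\rho_n\le C'\exp\Big(-\frac{\chi_u\chi_s}{\chi_u+\chi_s}\,n\Big).
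\end{equation}
In the setting of \cite{OH2} we have $r=2$, $\delta=0$ and $\chi_u=\chi_s=\chi$. The $C^0$ and $C^1$ bounds are then $Ce^{-\chi N/2}$ and $Ce^{-\chi N/4}$. If $\U$ is bounded in $C^\infty$ and $\delta=0$, taking $r$ large makes any given $C^k$ distance decay at any prescribed exponential rate.
\end{rem}

One might expect $\rho_N$ in place of $\rho_{\lceil N/2\rceil}$. This is almost true when several periods are used.

\begin{theorem}\label{thm:several}
Let $f,g,h$ be as in Theorem \ref{thm:main}. If the periodic data match in the $m$ periods $N-m+1,\dots,N$, then (\ref{eq:H1})--(\ref{eq:H3}) hold with
\[
\rho=N^\kappa\rho_{\lceil mN/(m+1)\rceil}(f),
\]
where $\kappa$ and the constants also depend on $m$. If they match in all periods up to $N$, then for every $\varepsilon\in(0,1)$ the same estimates hold with $\rho=\rho_N(f)^{1-\varepsilon}$ and constants depending also on $\varepsilon$.
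\end{theorem}

The next theorem shows that both rates are optimal. Note that $\rho_{\lceil N/2\rceil}(L)\asymp\lambda^{-N/4}$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For all large $N$, any given $C^r$ neighborhood of $L$ contains an area-preserving $C^\infty$ Anosov diffeomorphism $g_N$ whose data match those of $L$ in period $N$, and such that
\[
d_{C^1}(L,H^{-1}g_NH)\ge c\,\lambda^{-(r-1)N/4}
\]
for every $C^1$ diffeomorphism $H$. Here $c>0$ does not depend on $N$.
\item[(b)] Let $f$ be any $C^r$ Anosov diffeomorphism of $\T^2$. For all large $N$, any given $C^r$ neighborhood of $f$ contains an Anosov diffeomorphism $g_N$ whose data match those of $f$ in all periods up to $N$, and for which (\ref{eq:H1})--(\ref{eq:H3}), with constants independent of $N$, can hold only if $\rho\ge cN^{-\kappa}\rho_N(f)$. Here $c,\kappa>0$ do not depend on $N$.
\end{enumerate}
\end{theorem}

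\begin{rem}
For a fixed nonlinear $f$ and a single period, these results place the best scale between $cN^{-\kappa}\rho_N$ and $C\rho_{\lceil N/2\rceil}$. We do not determine it in that case. For all periods up to $N$ we determine the exponential rate, but not the subexponential factor.
\end{rem}

The proof has three steps. As in \cite{dlL92,OH2}, we use the smooth conditional densities of the SRB measures, which give each leaf an affine structure. We measure by one number $\eta$ how far $h$ is from being affine on leaves. The first step shows that the Fourier truncation of $h$ at frequency $1/\rho$ satisfies (\ref{eq:H1})--(\ref{eq:H3}) whenever $\eta\le\rho^{r-1}$. It rests on an approximate version of Journ\'e's lemma \cite{Jo}, and it needs no smoothness of holonomies.

The second step bounds $\eta$ by sums along homoclinic pairs of orbits, and these by the periodic data. Only a small H\"older exponent $\alpha$ is available, so this step alone gives a poor rate. The third step repairs the loss. In the coordinates produced by the first step, the relevant H\"older norm is itself small, and we arrive at an inequality of the form
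\[
\eta\le C\delta+C\eta^{1-\alpha/(r-1)}\rho_{\lceil N/2\rceil}^{\,\alpha}.
\]
When this is solved for $\eta$, the exponent $\alpha$ disappears. Alternating a finite Liv\v{s}ic estimate with a change of coordinates and interpolation is also the principle of the iterative scheme of \cite{DK} on the circle.

Section \ref{sec:prelim} collects background. Sections \ref{sec:constr}, \ref{sec:dist} and \ref{sec:rate} carry out the three steps. The estimate of homoclinic sums by periodic data is stated in Section \ref{sec:dist} and proved in Section \ref{sec:livsic}. Section \ref{sec:sharp} contains the examples.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$ and $\theta\in(0,1)$ are uniform on $\U$ and may change from line to line. We write $\|\cdot\|$ for the supremum norm and $[\cdot]_\alpha$ for the H\"older seminorm. We put $\gamma=\min\{1,r-1\}$ and $q=\lfloor r\rfloor+1$. Note that $r\gamma>r-1$.

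\subsection{H\"older--Zygmund Spaces}

A map of $\T^2$ lifts to a linear map plus a periodic one, and norms refer to the periodic part. Let $w=\sum_{j\ge0}w_j$ be the Littlewood--Paley decomposition of a periodic function. For $j\ge1$, the piece $w_j$ is obtained by multiplying the coefficient of $e^{i\xi\cdot x}$ by $\psi(2^{-j}\xi)$, where $\psi$ is a fixed smooth function supported in $\frac12\le|\xi|\le2$. Each $w_j$ is a trigonometric polynomial with $\|D^lw_j\|\le C_l2^{jl}\|w_j\|$. By definition $\|w\|_{C^r_*}=\sup_j2^{jr}\|w_j\|$; see \cite{Tr}. Summing over $j$ gives the interpolation inequality
\begin{equation}\label{eq:interp}
\|w\|_{C^k}\le C_k\|w\|^{1-k/r}\|w\|_{C^r_*}^{k/r}\qquad(0\le k<r).
\end{equation}

Since $r>1$, bounds in $C^r_*$ are preserved by composition, and by inversion of diffeomorphisms with bounded inverse derivative. Indeed, a map is bounded in $C^r_*$ exactly when, for each small $t$, it lies within $Ct^r$ of a smooth map with $C^q$ norm at most $Ct^{r-q}$. The truncated series are such approximants, and they converge in $C^1$. The claim then follows from the tame estimates for composition and inversion \cite[Lemmas 2.3.4 and 2.3.6]{Ha}.

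\subsection{Anosov Diffeomorphisms}

We recall some standard facts \cite{KH,dlL92,PR}. They are uniform because the $C^1$ closure of $\U$ is compact, and they apply equally to the inverses of maps in $\U$.

Each $f\in\U$ is conjugate to $L$ by a homeomorphism $h_f$ homotopic to the identity \cite{Fr,Ma}, and there are finitely many choices. By structural stability, all the maps $h_f^{\pm1}$ form an equicontinuous family, and hence so do the conjugacies $h^{\pm1}$ between maps in $\U$. There is $\beta\in(0,\frac12]$ such that $h^{\pm1}$, the orientable bundles $E^s_f,E^u_f$, and the functions $\log D_sf,\log D_uf$ are uniformly $\beta$-H\"older. Holonomies between transversals at bounded distance have uniformly H\"older derivatives.

For $a,b\ge0$ put
\[
\ell^s_a(x)=D_sf^a(f^{-a}x),\qquad \ell^u_b(x)=1/D_uf^b(x),\qquad \ell^s_\infty=\ell^u_\infty=0.
\]
Fix a small expansivity constant $\varepsilon_0$. By local product structure and bounded distortion, if $d(f^jx,f^jy)\le\varepsilon_0$ for $-a\le j\le b$, then
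\begin{equation}\label{eq:bowen}
d(x,y)\le C\big(\ell^s_a(x)+\ell^u_b(x)\big),\qquad \ell^s_a(x)\asymp\ell^s_a(y),\qquad \ell^u_b(x)\asymp\ell^u_b(y).
\end{equation}
Conversely, $d(x,y)\le c\min\{\ell^s_a(x),\ell^u_b(x)\}$ implies $d(f^jx,f^jy)\le\varepsilon_0/2$ for $-a\le j\le b$.

\subsection{Affine Structures on Leaves}

On the unstable leaf of $x$, let $\mu_f$ be the measure whose density with respect to arc length is
\[
y\longmapsto\prod_{j\ge1}\frac{D_uf(f^{-j}x)}{D_uf(f^{-j}y)}.
\]
Changing the base point $x$, or applying $f$, changes these measures only by constant factors. Parametrizing the leaf by $\mu_f$, in either direction, gives a curve $\Gamma^f_x$ with $\Gamma^f_x(0)=x$ and unit speed at $0$. These curves are uniformly $C^r$ on bounded intervals. The same objects on stable leaves are defined using $f^{-1}$.

If $y'\in W^s(y)\cap W^u(y)$ and $\varphi$ is H\"older, the \emph{homoclinic sum}
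\[
S_\varphi(y,y')=\sum_{j\in\Z}\big(\varphi(f^jy')-\varphi(f^jy)\big)
\]
converges. It does not change when a coboundary is added to $\varphi$. The stable holonomy of $W^u(y)$ that takes $y$ to $y'$ has arc length derivative $\prod_{j\ge0}D_uf(f^jy)/D_uf(f^jy')$ at $y$. Its Jacobian with respect to $\mu_f$ is therefore
\begin{equation}\label{eq:jac}
\exp\big(-S_{\log D_uf}(y,y')\big).
\end{equation}

\subsection{A Coding and the Covering Radius}

We represent $f$ as a factor of a \emph{full} shift, using the homoclinic coding of \cite{Ve,ES}. Let $\mathcal A=\Z^2\cap([-1,1]^2-L[-1,1]^2)$, a finite set containing $0$, and let $T$ be the shift on $\mathcal A^\Z$. For $v\in\mathcal A^\Z$, the equation $\xi_{j+1}=L\xi_j+v_j$ has a unique bounded solution in $\R^2$. Set $\pi v=h_f^{-1}(\xi_0\bmod\Z^2)$. Then $\pi T=f\pi$.

\begin{lemma}\label{lem:code}
\begin{enumerate}
\item[(a)] The map $\pi$ is onto. If $d(f^jy,f^jy')\le\varepsilon_0$ for all but $k$ integers $j$, then $y=\pi v$ and $y'=\pi v'$ for sequences that differ in at most $k$ places.
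\item[(b)] If $v_j=v'_j$ for $-a<j<b$, then (\ref{eq:bowen}) holds for $x=\pi v$ and $y=\pi v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi_j,\zeta_j\in[-\frac12,\frac12)^2$ be lifts of $L^jh_fy$ and $L^j(h_fy'-h_fy)$. The sequences $\xi_j$ and $\xi_j+\zeta_j$ define codes $v$ of $y$ and $v'$ of $y'$. The difference $v'_j-v_j=\zeta_{j+1}-L\zeta_j$ vanishes whenever $\zeta_j$ is small. By equicontinuity, this is the case when $d(f^jy,f^jy')\le\varepsilon_0$.

(b) The two bounded solutions differ at time $j\in(-a,b)$ by $O(\lambda^{-(a+j)}+\lambda^{-(b-j)})$. So the two orbits are $\varepsilon_0$-close for $-a+C\le j\le b-C$. The remaining iterates affect only the constants.
\end{proof}

\begin{lemma}\label{lem:mesh}
We have
\begin{equation}\label{eq:mesh}
\rho_n\asymp\max_{x}\max_{a+b=n}\min\{\ell^s_a(x),\ell^u_b(x)\},\qquad ce^{-Ck}\rho_n\le\rho_{n+k}\le C\theta^k\rho_n.
\end{equation}
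Moreover, some ball of radius $c\rho_n$ contains at most one point of $\fix(f^l)$ for each $l\le n$.
\end{lemma}

\begin{proof}
Denote the double maximum by $\bar\rho_n$, and let it be attained at $x,a,b$. Any two points of $B(x,c\bar\rho_n)$ have $\varepsilon_0$-close orbits for $-a\le j\le b$. By expansivity, this ball contains at most one point of $\fix(f^l)$ for each $l\le n$. In particular $\rho_n\ge c\bar\rho_n/2$.

Conversely, let $x=\pi v$. As $a$ runs from $0$ to $n$, the ratio $\ell^s_a(x)/\ell^u_{n-a}(x)$ passes from at least $c$ to at most $C$, changing by bounded factors. So it is comparable to $1$ for some $a$. Repeating $v_{-a}\dots v_{n-a-1}$ periodically gives a point of $\fix(f^n)$ within $C\bar\rho_n$ of $x$.

The lower bound for $\rho_{n+k}$ follows by increasing $b$ by $k$. For the upper bound, note first that $\ell^s_n,\ell^u_n\le C\bar\rho_n$, and let $a+b=n+k$. If $a,b\ge k/2$, decrease each by about $k/2$. Otherwise one of them exceeds $n+k/2$, and we use the first remark.
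\end{proof}

Bounding the minimum in (\ref{eq:mesh}) by a weighted geometric mean gives (\ref{eq:explicit}).

\section{Proof of Main Theorem: The Construction}\label{sec:constr}

\begin{definition}
The \emph{distortion} of $h$ is
\[
\eta=\sup\left|\frac{\mu_f(I)}{\mu_f(J)}-\frac{\mu_g(hI)}{\mu_g(hJ)}\right|,
\]
where the supremum runs over nondegenerate compact intervals $I\subset J$ in stable or unstable leaves of $f$.
\end{definition}

Clearly $\eta\le1$, and $h^{-1}$ has the same distortion as $h$.

\begin{theorem}\label{thm:constr}
If $\rho>0$ and $\eta\le\rho^{r-1}$, then there is a real-analytic diffeomorphism $H$ satisfying (\ref{eq:H1})--(\ref{eq:H3}).
\end{theorem}

If $\rho$ is bounded below we can take $H=\id$, so we assume that $\rho$ is small. Write $h=\id+w$, with $w$ periodic and $\|w\|_{C^\beta}\le C$, and put
\[
\omega(t)=t^r+\rho^{r-\beta}t^\beta.
\]
Let $\Delta^q_t$ be the $q$th forward difference with step $t$ on the line, and $\Delta^q_{te}$ the one with step $te$ in the plane. We first estimate $w$ along leaves.

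\begin{lemma}\label{lem:leaf}
For each stable or unstable curve $\Gamma=\Gamma^f_x$ and each $0<t\le1$, we have $|\Delta^q_t(w\circ\Gamma)(0)|\le C\omega(t)$.
\end{lemma}

\begin{proof}
Write $h\circ\Gamma^f_x=\Gamma^g_{hx}\circ\vartheta$, where $\vartheta$ is increasing, $\vartheta(0)=0$ and $\vartheta(q)\le C$. By the definition of $\eta$,
\begin{equation}\label{eq:affine}
\Big|\vartheta(s)-\frac st\vartheta(t)\Big|\le\eta\,\vartheta(t)\qquad(0\le s\le t).
\end{equation}
Thus $\vartheta(t/2)\le(\frac12+\eta)\vartheta(t)$, and so $\vartheta(t)\le Ct^{1-3\eta}$ for $t\le q$. Since $\eta\le\rho^{r-1}$ and $\rho$ is small, we have $\rho^{-3\eta}\le C$ and $1-3\eta\ge\beta$. Therefore
\[
\vartheta(qt)\le Ct\quad(\rho\le t\le1),\qquad \vartheta(qt)\le C\rho\,(t/\rho)^\beta\quad(t\le\rho).
\]
On $[0,qt]$, replace $\vartheta$ by the linear function with the same endpoint values. By (\ref{eq:affine}), the error is at most $\eta\vartheta(qt)$. Both curves are uniformly $C^r$, so
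\[
|\Delta^q_t(w\circ\Gamma)(0)|\le C\big(t^r+\vartheta(qt)^r+\eta\,\vartheta(qt)\big).
\]
In each of the two ranges of $t$, the right side is at most $C\omega(t)$.
\end{proof}

The next lemma is our approximate form of Journ\'e's lemma. Fourier methods for regularity along two foliations were used in \cite{dlLMM,HK}.

\begin{lemma}\label{lem:journe}
For all $j\ge0$ we have $\|w_j\|\le C\omega(2^{-j})$.
\end{lemma}

\begin{proof}
The number $K=\sup_i\|w_i\|/\omega(2^{-i})$ is finite, because $w\in C^\beta$. We show that $K\le C+K/2$. Put $t=2^{-j}$. We have
\[
\|w_i\|\le K\omega(t)\max\{(2^it)^{-\beta},(2^it)^{-r}\}.
\]
As $q>r$, it follows that every unit vector $e$ satisfies
\begin{equation}\label{eq:anydir}
\|\Delta^q_{te}w\|\le C\sum_i\|w_i\|\min\{1,(2^it)^q\}\le CK\omega(t).
\end{equation}

We improve this in directions close to a leaf. We claim that for each $\varepsilon>0$ there are $\varepsilon'>0$, $j_0$ and $C_\varepsilon$ such that
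\begin{equation}\label{eq:gooddir}
|\Delta^q_{te}w(x)|\le(C_\varepsilon+\varepsilon K)\,\omega(t)
\end{equation}
whenever $j\ge j_0$ and $|e-\Gamma'(0)|\le\varepsilon'$ for a stable or unstable curve $\Gamma=\Gamma^f_x$. By Lemma \ref{lem:leaf}, it suffices to estimate $\sum_i|R_i|$, where
\[
R_i=\Delta^q_t(w_i\circ\Gamma)(0)-\Delta^q_{te}w_i(x).
\]
We have
\[
|R_i|\le C\|w_i\|\min\big\{1,\ 2^it(\varepsilon'+t^\gamma),\ (2^it)^q+2^it^r\big\}.
\]
The second bound holds because $|\Gamma(s)-x-se|\le Ct(\varepsilon'+t^\gamma)$ on $[0,qt]$. For the third, replace $\Gamma$ by its Taylor polynomial $\Gamma_0$, with error $O(t^r)$, and note that the $q$th derivative of $w_i\circ\Gamma_0$ is $O(2^{iq}\|w_i\|)$.

Fix a large integer $l$. By the first bound, the indices $i>j+l$ contribute at most $C2^{-l\beta}K\omega(t)$. By the second, the indices with $|i-j|\le l$ contribute at most $C_l(\varepsilon'+t^\gamma)K\omega(t)$. By the third, the indices $i<j-l$ contribute at most $C2^{-l(q-r)}K\omega(t)$ plus a constant times
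\begin{align*}
t^r\sum_{i<j}2^i\|w_i\|&\le C_lt^r+Kt^r\sum_{l<i<j}\big(2^{-i(r-1)}+\rho^{r-\beta}2^{i(1-\beta)}\big)\\
&\le C_lt^r+C\big(2^{-l(r-1)}+t^{r-1}\big)K\omega(t).
\end{align*}
Here we used $\|w_i\|\le C$ for $i\le l$. Choosing first $l$, and then $\varepsilon'$ and $j_0$, proves (\ref{eq:gooddir}).

Now fix $x$ and unit vectors $e_\sigma\in E^\sigma_f(x)$ for $\sigma=s,u$. Put $b_\sigma(\xi)=(e^{i\xi\cdot e_\sigma}-1)^q$. On the support of $\psi$ we have $|\xi\cdot e_\sigma|\le2$ and $\max_\sigma|\xi\cdot e_\sigma|\ge c$, so $|b_s|^2+|b_u|^2\ge c$ there. Define kernels $k_\sigma$ by
\[
\widehat k_\sigma=\psi\,\overline{b_\sigma}\big/(|b_s|^2+|b_u|^2).
\]
They are uniformly bounded in the Schwartz class, and $\sum_\sigma\widehat k_\sigma b_\sigma=\psi$. Hence
\[
w_j(x)=\sum_{\sigma=s,u}\int_{\R^2}k_\sigma(y)\,\Delta^q_{te_\sigma}w(x-ty)\,dy.
\]
For large $j$ and $|y|\le t^{-1/2}$, continuity of the bundles lets us apply (\ref{eq:gooddir}) at $x-ty$. By (\ref{eq:anydir}), the remaining $y$ contribute at most $Ct^{1/2}K\omega(t)$. Taking $\varepsilon$ small, we get $\|w_j\|\le(C+K/2)\omega(2^{-j})$ for all $j$ beyond a uniform threshold. For smaller $j$ this follows from $\|w_j\|\le C$.
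\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constr}]
Set
\[
H=\id+\sum_{2^j\le1/\rho}w_j.
\]
This map is real-analytic. Lemma \ref{lem:journe} gives $\|H\|_{C^r_*}\le C$ and $\|h-H\|\le C\rho^r$. The same construction for $h^{-1}$ gives a map $\widetilde H$ with the corresponding bounds. Then $\widetilde HH-\id$ is $O(\rho^r)$ in $C^0$ and bounded in $C^r_*$. By (\ref{eq:interp}), it is $O(\rho^{r-1})$ in $C^1$. So $DH$ is invertible, with bounded inverse. A local diffeomorphism of degree one is a diffeomorphism, and (\ref{eq:H1}) follows.

Since $H^{-1}$ is uniformly Lipschitz, $|H^{-1}(hx)-x|\le C\rho^r$, which completes (\ref{eq:H2}). Finally,
\[
d_{C^0}(f,H^{-1}gH)\le C\big(d_{C^0}(Hf,hf)+d_{C^0}(gh,gH)\big)\le C\rho^r.
\]
Both $f$ and $H^{-1}gH$ are bounded in $C^r_*$, so (\ref{eq:interp}) gives (\ref{eq:H3}).
\end{proof}

\section{Proof of Main Theorem: The Distortion Estimate}\label{sec:dist}

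For a H\"older function $\varphi$, define
\[
\E(\varphi)=\sup\big\{|S_\varphi(\pi v,\pi v')|:\ v,v'\in\mathcal A^\Z\text{ differ in one place}\big\}.
\]
This depends only on the cohomology class of $\varphi$. By Lemma \ref{lem:code}(a), changing one letter at a time gives
\begin{equation}\label{eq:kchanges}
|S_\varphi(y,y')|\le k\,\E(\varphi)\quad\text{if }d(f^jy,f^jy')\le\varepsilon_0\text{ for all but $k$ integers }j.
\end{equation}
We apply this to the functions
\[
\varphi^\sigma=\log D_\sigma g\circ h-\log D_\sigma f\qquad(\sigma=s,u).
\]

\begin{theorem}\label{thm:dist}
We have $\eta\le C\max\{\E(\varphi^s),\E(\varphi^u)\}$.
\end{theorem}

The proof compares two Gibbs measures through their conditional probabilities, in the spirit of Dobrushin \cite{Do}.

\begin{proof}
We treat unstable leaves; for stable leaves, reverse time. Put $\E=\E(\varphi^u)$. Pull back by $h_f$ a fixed Markov partition of $L$ into small parallelograms. By continuity we may ignore the finitely many leaves that contain its unstable boundary. Every other unstable leaf is tiled by unstable fibers of the rectangles, whose lengths are bounded above and below.

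The ratios defining $\eta$ are invariant under the dynamics, so we may assume that $J$ has length between $1$ and $C$. Enlarge $J$ to an interval $J'$ that is a union of boundedly many fibers. Since $\mu_f(J)\ge c\mu_f(J')$, estimates for the pairs $(I,J')$ and $(J,J')$ imply the one for $(I,J)$. We may therefore assume that $J=J'$. Let $\mu$ and $\nu$ be the normalized restrictions of $\mu_f$ and $h^*\mu_g$ to $J$. We must show that $|\mu(I)-\nu(I)|\le C\E$.

Discard the countably many points of $J$ whose forward orbits meet the stable boundary. Write $y\sim_ky'$ if $f^ky$ and $f^ky'$ lie in the same stable fiber of a rectangle. These equivalence relations on $J$ have finite classes, and they increase with $k\ge0$. By (\ref{eq:jac}), conditional expectation for $\mu$ onto the $\sim_k$-invariant functions is
\[
Q_kF(y)=\frac{\sum_{y'\sim_ky}e^{-S_{\log D_uf}(y,y')}F(y')}{\sum_{y'\sim_ky}e^{-S_{\log D_uf}(y,y')}}.
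\]
The operator $Q'_k$ for $\nu$ is given by the same formula with $\log D_ug\circ h$ in place of $\log D_uf$. If $y\sim_ky'$, the two orbits are $\varepsilon_0$-close outside $-C\le j\le k+C$. So (\ref{eq:kchanges}) gives $|S_{\varphi^u}(y,y')|\le C(k+1)\E$. The probability vectors defining $Q_k$ and $Q_k'$ therefore differ by at most $C(k+1)\E$ in total variation, and
\begin{equation}\label{eq:QQ}
\|Q_kF-Q'_kF\|\le C(k+1)\,\E\,\osc F.
\end{equation}

Next we claim that
\begin{equation}\label{eq:mix}
\|Q_k1_I-\mu(I)\|\le C\theta^k.
\end{equation}
Choose one unstable fiber in each rectangle. Let $U$ be their disjoint union, and let $P$ be the projection to $U$ along stable fibers. Then $Pf:U\to U$ is a mixing Markov map, with an expanding iterate and with uniformly H\"older logarithmic derivative. Let $\mathcal L$ be its transfer operator for arc length. The Ruelle--Perron--Frobenius theorem \cite{Bo} gives a function $\varrho\ge c$ such that
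\[
\Big\|\mathcal L^kG-\varrho\int G\Big\|\le C\theta^k\|G\|_{\text{H\"older}}.
\]
The constants depend only on the transition matrix and on the H\"older exponents and bounds \cite{Na,St}. If $F_*$ denotes the density of $P_*(F\mu)$, then
\[
Q_kF=\frac{\mathcal L^kF_*}{\mathcal L^k1_*}\circ Pf^k.
\]
For Lipschitz $F$, the H\"older norm of $F_*$ is at most $C\|F\|_{\rm Lip}$. Hence $\|Q_kF-\mu(F)\|\le C\theta^k\|F\|_{\rm Lip}$. Now squeeze $1_I$ between two functions with Lipschitz constant $\theta^{-k/2}$ whose integrals differ by $O(\theta^{k/2})$. Since $Q_k$ is positive, (\ref{eq:mix}) follows with $\theta^{1/2}$ in place of $\theta$.

Finally, put $F_{-1}=1_I$ and $F_k=Q_k1_I$ for $k\ge0$. Then $F_k=Q_kF_{k-1}$ and $\nu(F_{k-1})=\nu(Q'_kF_{k-1})$. By (\ref{eq:QQ}) and (\ref{eq:mix}),
\[
|\nu(I)-\mu(I)|\le\sum_{k\ge0}\big|\nu\big((Q'_k-Q_k)F_{k-1}\big)\big|\le C\E\sum_{k\ge0}(k+1)\theta^k\le C\E.\qedhere
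\]
\end{proof}

The periodic data enter only through the following theorem, whose proof we postpone to Section \ref{sec:livsic}. We write $\varphi_n=\sum_{j=0}^{n-1}\varphi\circ f^j$.

\begin{theorem}\label{thm:livsic}
Let $f\in\U$ and $0<\alpha<1$, and let $\varphi$ be $\alpha$-H\"older.
\begin{enumerate}
\item[(a)] If $|\varphi_N|\le\delta$ on $\fix(f^N)$, then $\E(\varphi)\le2\delta+C[\varphi]_\alpha\,\rho_{\lceil N/2\rceil}^{\,\alpha}$.
\item[(b)] If $\varphi_n=0$ on $\fix(f^n)$ for $N-m<n\le N$, then $\E(\varphi)\le CN^\kappa[\varphi]_\alpha\,\rho_{\lceil mN/(m+1)\rceil}^{\,\alpha}$.
\end{enumerate}
The constants depend only on $\U$, $\alpha$ and $m$.
\end{theorem}

\section{Proof of Main Theorem: The Optimal Rate}\label{sec:rate}

Fix $\alpha>0$ so small that
\[
\alpha\le\beta^2,\qquad\alpha<\beta\gamma,\qquad r\gamma-r\alpha/\beta\ge r-1.
\]
This is possible because $r\gamma>r-1$.

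\begin{lemma}\label{lem:boot}
Suppose that a diffeomorphism $H$ satisfies (\ref{eq:H1})--(\ref{eq:H3}) for some $\rho>0$. Then each $\varphi^\sigma$ is cohomologous to a function $\widetilde\varphi^\sigma$ with
\[
\|\widetilde\varphi^\sigma\|\le C\rho^{r-1},\qquad[\widetilde\varphi^\sigma]_\alpha\le C\rho^{r-1-\alpha}.
\]
\end{lemma}

\begin{proof}
If $\rho$ is bounded below, take $\widetilde\varphi^\sigma=\varphi^\sigma$. So let $\rho$ be small, and consider the two cocycles over $f$
\[
A(x)=D_xf,\qquad B(x)=(D_{fx}H)^{-1}\,D_{hx}g\,D_xH.
\]
They satisfy
\[
D_{fx}H\,\big(B(x)-A(x)\big)=(D_{hx}g-D_{Hx}g)\,D_xH+D_x(gH-Hf).
\]
Let $a\in\{0,\alpha\}$. The map $gH-Hf$ is $O(\rho^r)$ in $C^0$ and bounded in $C^r_*$. So its derivative is $O(\rho^{r-1-a})$ in $C^a$. The function $Dg\circ h-Dg\circ H$ is $O(\rho^{r\gamma})$ in $C^0$ and bounded in $C^{\beta\gamma}$. So it is $O(\rho^{r\gamma-ra/\beta})=O(\rho^{r-1})$ in $C^a$. Therefore
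\begin{equation}\label{eq:BA}
\|B-A\|_{C^a}\le C\rho^{r-1-a}\qquad(a=0,\alpha).
\end{equation}

The line field $F(x)=(D_xH)^{-1}E^u_g(hx)$ is $B$-invariant and uniformly $\alpha$-H\"older. It is also uniformly transverse to $E^s_f$. Indeed, for a uniform $l$, the $l$th backward iterate of $A$ at least doubles vectors in a fixed cone around $E^s_f$, while that of $B$ at least halves vectors in $F$. By (\ref{eq:BA}), these two iterates differ by less than $1$ when $\rho$ is small.

Let $\zeta$ be the covector field that vanishes on $E^s_f$ and equals $1$ on a continuous unit vector field in $E^u_f$. Let $V(x)\in F(x)$ be defined by $\zeta_x(V(x))=1$. Both $\zeta$ and $V$ are bounded in $C^\alpha$. Define scalar functions $a_0,b_0$ by
\[
\zeta_{fx}A(x)=a_0(x)\zeta_x,\qquad B(x)V(x)=b_0(x)V(fx).
\]
Then $|a_0|=D_uf$. Also $\log|b_0|$ is cohomologous to $\log D_ug\circ h$, through the function $\log|D_xH\,V(x)|$. Since
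\[
b_0(x)-a_0(x)=\zeta_{fx}\big(B(x)-A(x)\big)V(x),
\]
(\ref{eq:BA}) gives the required bounds for $\widetilde\varphi^u=\log|b_0/a_0|$. The stable case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:several}]
Put $\rho_*=\eta^{1/(r-1)}$. By Theorem \ref{thm:constr}, it suffices to show that $\rho_*\le C\rho$, so we may assume $\rho_*>0$. Apply Theorem \ref{thm:constr} and Lemma \ref{lem:boot} at the scale $\rho_*$. The functions $\widetilde\varphi^\sigma$ have the same periodic sums and the same value of $\E$ as $\varphi^\sigma$. Theorems \ref{thm:dist} and \ref{thm:livsic}(a) now give
\[
\rho_*^{\,r-1}=\eta\le C\delta+C\rho_*^{\,r-1-\alpha}\rho_{\lceil N/2\rceil}^{\,\alpha}.
\]
One of the two terms on the right is at least half of the left side. So either $\rho_*\le C\delta^{1/(r-1)}$ or $\rho_*\le C\rho_{\lceil N/2\rceil}$. This proves Theorem \ref{thm:main}.

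Using Theorem \ref{thm:livsic}(b) instead, we get $\rho_*\le CN^{\kappa/\alpha}\rho_{\lceil mN/(m+1)\rceil}$. This is the first assertion of Theorem \ref{thm:several}. By (\ref{eq:mesh}),
\[
\rho_{\lceil mN/(m+1)\rceil}\le Ce^{CN/(m+1)}\rho_N\qquad\text{and}\qquad\rho_N\le C\theta^N.
\]
The second assertion follows by choosing $m$ large in terms of $\varepsilon$. For the finitely many $N<m$ we take $H=\id$.
\end{proof}

\section{Proof of Theorem \ref{thm:livsic}}\label{sec:livsic}

Put $\Phi=\varphi\circ\pi$ and $S(v,v')=S_\varphi(\pi v,\pi v')$. We begin by showing that the effect of changing one letter depends little on distant letters.

\begin{lemma}\label{lem:mixed}
Suppose that each of the pairs $v,v'$ and $z,z'$ differs at most in place $0$, and that $v_j=z_j$ and $v'_j=z'_j$ for $|j|<n$. Then
\[
|S(v,v')-S(z,z')|\le C[\varphi]_\alpha\,\rho_n^\alpha.
\]
\end{lemma}

\begin{proof}
The difference is $\sum_jd_j$, where
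\[
d_j=\Phi(T^jv')-\Phi(T^jv)-\Phi(T^jz')+\Phi(T^jz).
\]
By symmetry we consider only $j\ge0$. Lemma \ref{lem:mesh} gives $\|\ell^s_{n+i}\|\le C\theta^i\rho_n$. For $j>n$, we pair $v$ with $v'$ and $z$ with $z'$. Lemma \ref{lem:code}(b) then gives $|d_j|\le C[\varphi]_\alpha(\theta^{j-n}\rho_n)^\alpha$.

For $0\le j\le n$, put $s_j=\ell^s_j(f^j\pi v)$ and $u_j=\ell^u_{n-j}(f^j\pi v)$. These quantities change by bounded factors if $v$ is replaced by one of the other three sequences. The same pairing gives $|d_j|\le C[\varphi]_\alpha s_j^\alpha$. Pairing $v$ with $z$ and $v'$ with $z'$ gives $|d_j|\le C[\varphi]_\alpha(u_j+\theta^j\rho_n)^\alpha$. Hence
\[
|d_j|\le C[\varphi]_\alpha\big(\min\{s_j,u_j\}^\alpha+\theta^{j\alpha}\rho_n^\alpha\big).
\]
As $j$ increases, $s_j$ decreases exponentially and $u_j$ increases exponentially, up to uniform constants. Split the sum at the first index where $s_j\le u_j$. This gives
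\[
\sum_{j=0}^n\min\{s_j,u_j\}^\alpha\le C\max_j\min\{s_j,u_j\}^\alpha\le C\rho_n^\alpha,
\]
where the last inequality is (\ref{eq:mesh}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:livsic}(a)]
Let $v,v'$ differ only in place $0$, and put $n=\lceil N/2\rceil$. Since $2n-1\le N$, there are $N$-periodic sequences $p,p'$ that agree with $v,v'$ for $|j|<n$ and differ from each other only on $N\Z$. Let $z^k$ equal $p'$ in places less than $kN$, and $p$ in the other places. Then $T^{-kN}z^0=z^k$ and $T^{-kN}z^1=z^{k+1}$, so
\[
S(z^0,z^1)=\sum_{j=0}^{N-1}\sum_{k\in\Z}\big(\Phi(T^jz^{k+1})-\Phi(T^jz^k)\big)=\varphi_N(\pi p')-\varphi_N(\pi p).
\]
The right side is at most $2\delta$ in absolute value. Now apply Lemma \ref{lem:mixed} to the pairs $v,v'$ and $z^0,z^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:livsic}(b)]
We may assume that $N\ge m+1$, since $\E(\varphi)\le C[\varphi]_\alpha$ always holds. The zero sequence codes a fixed point, so $\Phi(0)=0$. For a finite word $B$, let $W(B)=S(0,\dots0B0\dots)$, with $W(\emptyset)=0$. Define $M(b)=W(b)$ for a single letter, and
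\[
M(b_0\dots b_n)=W(b_0\dots b_n)-W(b_1\dots b_n)-W(b_0\dots b_{n-1})+W(b_1\dots b_{n-1}).
\]
Then $W(B)$ is the sum of $M(B')$ over all occurrences of subwords $B'$ in $B$. Also $M(B)=0$ if $B$ begins or ends with $0$, and Lemma \ref{lem:mixed} gives
\begin{equation}\label{eq:Mtriv}
|M(B)|\le C[\varphi]_\alpha\,\rho_{|B|}^\alpha.
\end{equation}
If $v,v'$ differ in one place, truncate both and pass to the limit. Only the subwords containing that place contribute to $S(v,v')$, so
\begin{equation}\label{eq:EM}
\E(\varphi)\le2\sum_{l\ge1}l\max_{|B|=l}|M(B)|.
\end{equation}
For a word $Z$ of length $n$, the ratio $W(Z^k)/k$ tends to $\varphi_n(\pi Z^\infty)$, where $Z^\infty$ is the periodic sequence. Therefore
\begin{equation}\label{eq:relation}
\sum_{B'}M(B')=0\qquad\text{if }N-m<|Z|\le N,
\end{equation}
where the sum runs over the subwords of $Z^\infty$ that start in one fixed copy of $Z$.

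Put $G=\lfloor N/(m+1)\rfloor$. Call a quantity \emph{small} if it obeys a bound of the form asserted in (b). Call a word \emph{long} if its length is at least $mN/(m+1)-m$. By (\ref{eq:Mtriv}) and (\ref{eq:mesh}), the sum of $l^{m+1}\max_{|B|=l}|M(B)|$ over all long lengths $l$ is small. Say that a word \emph{has $k$ gaps} if it can be written as
\[
B(\mathbf g)=B_0\,0^{g_1}B_1\cdots0^{g_k}B_k,\qquad\mathbf g=(g_1,\dots,g_k),
\]
with all $g_i\ge G$ and arbitrary nonempty words $B_i$. We show by downward induction on $k\le m$ that $M$ is uniformly small on words with $k$ gaps. Every nonempty word has $0$ gaps, so by (\ref{eq:EM}) this will finish the proof.

A word with $m$ gaps is long, which starts the induction. Let $k<m$, and assume the claim for $k+1$. Fix $B_0,\dots,B_k$, and put $\nabla=\prod_{i=1}^k(1-\tau_i)$, where $\tau_i$ increases $g_i$ by one.

Suppose first that $|B(\mathbf g)|\le N-G-k$. Put $g_0=N-k-|B(\mathbf g)|\ge G$ and $Z=B(\mathbf g)0^{g_0}$, and hold $g_0$ fixed when applying $\nabla$. All the resulting words $Z$ have lengths in $[N-k,N]$, so (\ref{eq:relation}) holds for each of them. A subword with $M\ne0$ starts and ends in the blocks $B_i$, and we index it by those two positions. The subwords that cross no copy of the new gap $0^{g_0}$ sum to $W(B(\mathbf g))$. Among the others, one that crosses no copy of the $i$th gap does not depend on $g_i$, and so is annihilated by $\nabla$. The remaining subwords have $k+1$ gaps. At most $N^2$ of them have length at most $N$, and at most $N$ have any given greater length. Their total contribution is therefore small, and so $\nabla W(B(\mathbf g))$ is small.

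The same is true after replacing the first letter, the last letter, or both, by $0$. Hence $\nabla M(B(\mathbf g))$ is small when $|B(\mathbf g)|\le N-G-k$. If instead $|B(\mathbf g)|>N-G-k$, the word is long and (\ref{eq:Mtriv}) applies. Finally, since $M$ decays exponentially with the length,
\[
M(B(\mathbf g))=\sum_{\mathbf e\in\Z_{\ge0}^k}\nabla M(B(\mathbf g+\mathbf e)).
\]
At most $l^k$ terms of this sum have length $l$. So the sum is small, which completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $\varsigma>0$ is a small fixed number, chosen so that the examples lie in the given neighborhood, and $N$ is large.

\subsection{A Single Period}

The example uses two characters of frequency about $R=\lambda^{N/4}$ that have the same sums on $\fix(L^N)$.

Let $e_u,e_s$ be eigenvectors of $L$, and let $\Lambda=L^{\mathsf T}$. The quadratic form $Q(\xi)=(\xi\cdot e_u)(\xi\cdot e_s)$ is proportional to the integral form $\det(\xi,\Lambda\xi)$, which has no nontrivial integer zeros. Choose $\xi_0\in\Z^2\setminus\{0\}$ minimizing $|Q|$. Put $k_1=\lfloor N/2\rfloor+1$, $k_2=N-k_1$, and
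\[
\xi_i=\Lambda^{-\lfloor k_i/2\rfloor}(1+\Lambda^{k_i})\xi_0\qquad(i=1,2).
\]
Then $|\xi_i\cdot e_u|\asymp|\xi_i\cdot e_s|\asymp R$. Define
\[
\phi(x)=\tau\big(\cos(2\pi\xi_1\cdot x)-\cos(2\pi\xi_2\cdot x)\big),\qquad\tau=\varsigma R^{1-r}.
\]
The identity
\[
\Lambda^{k_1}(1+\Lambda^{k_2})\xi_0-(1+\Lambda^{k_1})\xi_0=(\Lambda^N-1)\xi_0
\]
shows that, on $\fix(L^N)$, one cosine is the other composed with a power of $L$. Thus $\phi_N=0$ on $\fix(L^N)$.

On the other hand, consider the finite invariant group $\mathcal K=\ker(1+L^{k_1})\subset\T^2$. Its annihilator $(1+\Lambda^{k_1})\Z^2$ contains $\xi_1$. It does not contain $\xi_2$. Otherwise $(1+\Lambda^{k_1})^{-1}(1+\Lambda^{k_2})\xi_0$ would be a nonzero integer vector on which
\[
|Q|=(1+o(1))\lambda^{k_2-k_1}|Q(\xi_0)|<|Q(\xi_0)|.
\]
So $\phi$ has mean $\tau$ on $\mathcal K$. In particular, its mean on some periodic orbit is at least $\tau$.

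We now realize $\phi$ as a change of the unstable derivative. Let $\zeta$ be the covector with $\zeta(e_u)=1$ and $\zeta(e_s)=0$. Put
\[
X_i(x)=(-1)^{i+1}\,\frac{\tau\sin(2\pi\xi_i\cdot x)}{2\pi(\xi_i\cdot e_u)\,\zeta(\xi_i^\perp)}\,\xi_i^\perp,\qquad g_0=L\circ(\id+X_1)\circ(\id+X_2).
\]
The two shears preserve area, and $\zeta((DX_1+DX_2)e_u)=\phi$. Since $|\zeta(\xi_i^\perp)|\asymp|\xi_i\cdot e_s|$, we have $\|X_i\|_{C^k}\le C_k\tau R^{k-1}$. In particular $d_{C^r}(L,g_0)\le C\varsigma$. Moreover, $g=g_0$ satisfies
\begin{equation}\label{eq:firstorder}
d_{C^0}(L,g)\le C\tau/R,\qquad Dg=L\big(1+DX_1+DX_2+O(\tau^2)\big).
\end{equation}
For any $g$ satisfying (\ref{eq:firstorder}), the conjugacy $h$ near the identity moves points by $O(\tau/R)$, which changes $DX_i$ by $O(\tau^2)$. The bundle $E^u_g$ makes an angle $O(\tau)$ with $e_u$. So $D_{hx}g$ multiplies the $\zeta$-coordinate on $E^u_g$ by $\pm\lambda(1+\phi(x)+O(\tau^2))$. Hence, uniformly in $n$,
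\begin{equation}\label{eq:exponent}
\tfrac1n\log D_ug^n(hp)=\log\lambda+\tfrac1n\phi_n(p)+O(\tau^2)\qquad(p\in\fix(L^n)).
\end{equation}

It remains to make the matching exact. For $y\in\fix(g_0^N)$, put
\[
t_y=\log\lambda-\tfrac1N\log D_ug_0^N(y).
\]
This is constant along orbits, and it is $O(\tau^2)$ by (\ref{eq:exponent}). Two distinct points of $\fix(g_0^N)$ are $\varepsilon_0$ apart at some time $|j|\le N/2$. For these times $\|Dg_0^j\|\le C\lambda^{N/2}(1+C\tau)^{N}\le CR^2$. So the points of $\fix(g_0^N)$ are $cR^{-2}$-separated.

Around each such $y$ take a disc of radius $cR^{-2}/3$. In it, take the time-$t_y$ map of a cut-off quadratic Hamiltonian that fixes $y$ and has derivative $e^{t_y}$ on $E^u_{g_0}(y)$ and $e^{-t_y}$ on $E^s_{g_0}(y)$. Together these maps define an area-preserving diffeomorphism $\Psi$ with
\[
\|\Psi-\id\|_{C^k}\le C_k\tau^2R^{2(k-1)},\qquad\text{and so}\qquad\|\Psi-\id\|_{C^r}\le C\varsigma^2.
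\]
Let $g_N=g_0\Psi$. It is $O(\varsigma)$-close to $L$ in $C^r$, and it still satisfies (\ref{eq:firstorder}). The set $\fix(g_N^N)$ contains $\fix(g_0^N)$ and has the same cardinality, so the two are equal. At these points the multipliers of $g_N^N$ are exactly $\lambda^{\pm N}$ in absolute value. So the data match in period $N$.

By (\ref{eq:exponent}), some periodic orbit of $g_N$ has exponent at least $\log\lambda+\tau/2$. The same is true of $H^{-1}g_NH$ for every $C^1$ diffeomorphism $H$. In a norm making $e_u,e_s$ orthonormal,
\[
\|D(H^{-1}g_NH)\|\le\lambda+Cd_{C^1}(L,H^{-1}g_NH).
\]
Therefore $d_{C^1}(L,H^{-1}g_NH)\ge c\tau$, which proves (a).\qed

\subsection{All Periods up to $N$}

By Lemma \ref{lem:mesh}, some ball of radius $c\rho_N$ contains at most $N$ periodic points of period at most $N$. So there is a ball $B(z,4t)$, with $t=c'\rho_N/N$, that contains none. By (\ref{eq:mesh}), $B(z,t)$ contains a periodic point $p$ of period $n\le CN$. Put $t_2=t/(4n)$, and choose $t_1\in[t,2t]$ so that the annulus $t_1-t_2\le|x-p|\le t_1+t_2$ misses the orbit of $p$.

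Let $\chi$ be a cutoff function equal to $1$ on $B(p,t_1)$, supported in $B(p,t_1+t_2/2)$, and with $\|\chi\|_{C^k}\le C_kt_2^{-k}$. Define
\[
\Psi(x)=x+\tau\chi(x)(x-p),\qquad\tau=\varsigma t_2^r/t,\qquad g_N=\Psi f.
\]
Then $d_{C^r}(f,g_N)\le C\varsigma$, and the conjugacy $h$ near the identity moves points by $O(\tau t)=o(t_2)$. The maps $f$ and $g_N$ coincide near every orbit of period at most $N$. By expansivity $h$ fixes these orbits, so the data match in all periods up to $N$.

The points $fhf^jp$ lie within $o(t_2)$ of the orbit of $p$. At each of them $\det D\Psi$ equals $1$ or $(1+\tau)^2$, and the second value occurs at least once. Consequently
\[
\log|\det Dg_N^n(hp)|-\log|\det Df^n(p)|\ge2\log(1+\tau)-Cn(\tau t)^\gamma\ge\tau.
\]
The last inequality holds because $(\tau t)^\gamma\le t^{r\gamma}$ and $\tau\ge cN^{-r}t^{r-1}$, while $r\gamma>r-1$ and $t$ is exponentially small.

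The left side equals $\varphi^u_n(p)+\varphi^s_n(p)$. If (\ref{eq:H1})--(\ref{eq:H3}) hold at a scale $\rho$, then Lemma \ref{lem:boot} bounds it by $Cn\rho^{r-1}$. Hence $\rho^{r-1}\ge c\tau/N\ge cN^{-2r}\rho_N^{r-1}$, which proves (b).\qed

\end{document}
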